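\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\BB}{\mathfrak B}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Remark}{\medskip\noindent{\bf Remark}\ \ }

\begin{document}

\begin{center}
{\bf THE RECONSTRUCTION OF MEASURED FOLIATIONS\\ FROM SEMIFINITE SPECTRAL TRIPLES}
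\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a reconstruction theorem for commutative semifinite spectral triples. Under semifinite versions of Connes' conditions, such a triple is a leafwise Dirac operator on a compact foliated space, with coefficients in a finite von Neumann algebra. The trace is recovered as an invariant transverse measure, and the Hochschild class of the Chern character is the Ruelle--Sullivan current. Neither summability nor finite generation is assumed. Every oriented measured foliation arises in this way.
\end{abstract}

\section{Introduction}

The main justification for regarding spectral triples as geometries is the reconstruction theorem of Connes \cite{C4}. It says that a commutative spectral triple satisfying five conditions comes from a closed oriented manifold. The theorem concerns the ordinary trace on the bounded operators of a Hilbert space.

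In a semifinite spectral triple this trace is replaced by a trace on a semifinite von Neumann algebra. The motivating examples come from measured foliations and $L^2$-index theory \cite{BF}. Carey, Phillips, Rennie and Sukochev \cite{CPRS} showed that in this generality the Hochschild class of the Chern character is still computed by a Dixmier trace. Each such triple therefore has an abstract fundamental class, and one would like to know which space this class belongs to.

Our aim is to answer that question for commutative algebras. We show that the motivating examples are essentially the only ones. From the triple we construct a compact foliated space, an oriented Riemannian metric on its leaves, and an invariant transverse measure. In each flow box we identify the Hilbert space, the von Neumann algebra, the trace and the operator. The Hochschild cocycle of \cite{CPRS} then turns out to be integration along the leaves against the transverse measure.

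Two features of the type I theory are missing here. The smooth domain of the operator is no longer a finitely generated module, and the fibres of the local coordinates are no longer finite sets. The first loss is serious. We give an example, built from the Mermin--Peres magic square, which satisfies all our conditions except the one replacing finite projectivity and which has no leaves at all.

Section \ref{BM} sets out the definitions, the geometric conditions and the results we quote. Section \ref{MR} opens with the main theorem and its corollaries, followed by a comparison with earlier work. Readers familiar with the subject need only Definition \ref{geom} before Subsections \ref{31} and \ref{32}. The rest of Section \ref{MR} is the proof. The converse and the example are in the Appendix.

\section{Background Material and Preliminary Results}\label{BM}

\subsection{Spectral Triples}

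Let $\NN$ be a von Neumann algebra on a separable Hilbert space $\HH$, with a faithful normal semifinite trace $\tau$. Inner products are linear in the second variable.

\begin{definition}
A semifinite spectral triple $(\A,\HH,\D)$ consists of a $*$-algebra $\A\subset\NN$ and a self-adjoint operator $\D$ affiliated to $\NN$, subject to two requirements.

1) Each $a\in\A$ preserves the domain of $\D$, and $[\D,a]$ is bounded.

2) $\tau(1_{[0,\lambda]}(|\D|))<\infty$ for every $\lambda>0$.

\noindent The triple is even if it has a grading $\Gamma$ commuting with $\A$ and anticommuting with $\D$. Otherwise it is odd, and we put $\Gamma=1$. It is smooth if $\A$ and $[\D,\A]$ lie in the domain of every power of the derivation $[|\D|,\cdot\,]$.
\end{definition}

Throughout, $\A$ is commutative, contains the identity, and is stable under the smooth functional calculus of finitely many self-adjoint elements. We write $X$ for the spectrum of its norm closure. Then $\A$ is dense in $C(X)$ and contains cut-off functions and partitions of unity. Self-adjoint elements of $\A$ are called real.

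Put $\HH^s={\rm dom}(1+\D^2)^{s/2}$, and let $\HH_\infty=\bigcap_s\HH^s$ with its Fr\'echet topology. We use the pseudodifferential calculus of \cite[Appendix B]{CM} (see \cite{CPRS2} for the semifinite case). It provides spaces $\OP^r$ of operators on $\HH_\infty$, each element of which is bounded from $\HH^{s+r}$ to $\HH^s$ for all $s$. They satisfy
\[
\OP^r\OP^s\subset\OP^{r+s},\qquad [(1+\D^2)^{s/2},\OP^r]\subset\OP^{r+s-1}.
\]
The triple is smooth exactly when $\A$ and $[\D,\A]$ lie in $\OP^0$.

The next lemma is a version of Nelson's commutator theorem \cite{Ne}.

\begin{lemma}\label{nelson}
Let $Q\in\OP^1$ be skew-symmetric on $\HH_\infty$ and commute with the unitaries of $\NN'$. Then $Q$ generates a unitary group $e^{tQ}$ in $\NN$. This group preserves $\HH_\infty$, is locally equicontinuous there, and has smooth orbits in $\HH_\infty$.
\end{lemma}

\begin{proof}
The operator $Q_\epsilon=e^{-\epsilon\D^2}Qe^{-\epsilon\D^2}$ is a bounded skew-adjoint element of $\NN$. We have $[(1+\D^2)^k,Q]\in\OP^{2k}$. Differentiating $\|(1+\D^2)^ke^{tQ_\epsilon}\xi\|^2$ therefore shows that $e^{tQ_\epsilon}$ has norm at most $e^{C_k|t|}$ on $\HH^{2k}$, with $C_k$ independent of $\epsilon$. Also $Q-Q_\epsilon$ has norm $O(\epsilon)$ from $\HH^{2k+4}$ to $\HH^{2k}$. By Duhamel's formula, $e^{tQ_\epsilon}\xi$ converges in $\HH_\infty$ for every $\xi\in\HH_\infty$, locally uniformly in $t$. The limit is a unitary group with the stated properties, and its derivative on $\HH_\infty$ is $Q$.
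\end{proof}

\subsection{The Geometric Conditions}

For a smooth triple, consider the algebra of operators on $\HH_\infty$ generated by $\A$ and $\D$. Let $\CC$ be the set of its elements which commute with $\A$. In the classical case these are bundle endomorphisms, such as Clifford multiplications and curvatures. For Hochschild chains we write
\[
\pi(a_0\otimes\cdots\otimes a_p)=a_0[\D,a_1]\cdots[\D,a_p].
\]

\begin{definition}\label{geom}
Let $p\geq1$ be an integer. A triple $(\A,\HH,\D)$ of the same parity as $p$ is a $p$-dimensional geometry if the following conditions hold.

1) {\bf Regularity.} The triple is smooth.

2) {\bf Clifford relations.} $[[\D,a],b]=0$ and $[\D,a]^2\in\A$ for all $a,b\in\A$.

3) {\bf Orientability.} There is a chain ${\bf c}\in\A^{\otimes(p+1)}$, antisymmetric in its last $p$ entries, with $\pi({\bf c})=\Gamma$.

4) {\bf Bounded endomorphisms.} Every element of $\CC$ is bounded on $\HH$.

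5) {\bf Hermitian structure.} There are a dense $\D$-invariant $\A$-submodule $\E$ of $\HH_\infty$, a finite positive measure $\nu$ on $X$, and a map $(\cdot|\cdot):\E\times\E\to\A$ such that
\[
\la\xi,a\eta\ra=\int_X a\,(\xi|\eta)\,d\nu,\qquad a\in\A,\ \ \xi,\eta\in\E,
\]
and $\sum_i(\eta_i|\eta_i)=1$ for some finite family $\eta_i\in\E$.
\end{definition}

The measure $\nu$ has full support because $\A$ acts faithfully. Hence $(\cdot|\cdot)$ is determined by $\nu$ and is a Hermitian form. Elements of $\CC$ commute with $\A$ and with $\NN'$, so by Condition 4 they lie in $\NN$ and commute with $\A''$.

\Remark When $\NN=\B(\HH)$, these conditions follow from the hypotheses of \cite[Theorem 1.1]{C4}. There $\HH_\infty$ is a finite projective Hermitian module. This gives Conditions 4 and 5 with $\E=\HH_\infty$, and also stability under functional calculus \cite[Section 2]{C4}. Connes further assumes that every module endomorphism $T$ lies in $\OP^0$. For real $b\in\A$ and $\xi\in\HH_\infty$ we then have
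\[
[(\D+i\lambda[\D,b])^2,T]\xi=e^{-i\lambda b}[\D^2,T]e^{i\lambda b}\xi=O(\lambda),\qquad\lambda\to\infty .
\]
The coefficient of $\lambda^2$ must vanish. So $[\D,b]^2$ is a central endomorphism, that is, an element of $\A$.

\subsection{Foliated Spaces and Transverse Measures}

We follow \cite{MS}, except that we do not require metrisability. A compact foliated space of dimension $p$ is a compact Hausdorff space $Y$ covered by open flow boxes $O\cong U\times Z$. Here $U$ is an open cube in $\R^p$ and $Z$ is locally compact. The changes of coordinates are locally of the form
\[
(u,z)\mapsto(u'(u,z),z'(z)),
\]
where $u'$ has continuous $u$-derivatives of all orders. The plaques $U\times\{z\}$ fit together into leaves. We write $C^\infty(Y)$ for the functions with continuous leafwise derivatives of all orders, and $d$ for the leafwise differential.

An invariant transverse measure $\Lambda$ is a family of Radon measures $\Lambda_Z$ preserved by the maps $z'$. When the leaves carry a Riemannian metric, invariance means precisely that the local measures $d\vol\,d\Lambda_Z$ define a single measure $\mu$ on $Y$. When the leaves are also oriented, the Ruelle--Sullivan current \cite{RS} is the functional on leafwise $p$-forms given by
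\[
\int_Y\alpha\,d\Lambda:=\int_Y\frac{\alpha}{\vol}\,d\mu .
\]

\subsection{The Dixmier Trace and the Hochschild Class}

The triple is $(p,\infty)$-summable if $(1+\D^2)^{-1/2}\in{\mathcal L}^{(p,\infty)}(\NN)$. This holds whenever $\tau(1_{[0,\lambda]}(|\D|))=O(\lambda^p)$. For a Dixmier functional $\omega$ let $\tau_\omega$ be the associated Dixmier trace, and put
\[
\phi_\omega(a_0,\dots,a_p)=\lambda_p\,\tau_\omega\big(\Gamma a_0[\D,a_1]\cdots[\D,a_p](1+\D^2)^{-p/2}\big),
\]
where $\lambda_p\neq0$ is the normalising constant of the Chern character used in \cite{CPRS}.

\begin{theorem}[\cite{CPRS}]\label{cprs}
For a smooth $(p,\infty)$-summable semifinite spectral triple, $\phi_\omega$ is a Hochschild cocycle. It has the same pairing with every Hochschild $p$-cycle as the Chern character. In particular this pairing is independent of $\omega$.
\end{theorem}

\begin{theorem}[\cite{CPS}]\label{cps}
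There is a Dixmier functional $\Omega$ with the following property. If the triple is $(p,\infty)$-summable, $T\in\NN$, and $t^{p/2}\tau(Te^{-t\D^2})$ converges as $t\to0$, then the limit is $(p/2)!\;\tau_\Omega(T(1+\D^2)^{-p/2})$.
\end{theorem}

Here $(p/2)!$ denotes the value of the gamma function at $p/2+1$.

\section{The Reconstruction Theorem}\label{MR}

\subsection{Statement of the Main Result}\label{31}

\begin{theorem}\label{main}
Let $(\A,\HH,\D)$ be a $p$-dimensional geometry relative to $(\NN,\tau)$. Then there is a compact foliated space $Y$ with oriented Riemannian leaves of dimension $p$, and an invariant transverse measure $\Lambda$ of full support, with the following properties.

1) $\A$ is a subalgebra of $C^\infty(Y)$, and its representation extends to an isomorphism $L^\infty(Y,\mu)\cong\A''$. For real $a\in\A$ we have $[\D,a]^2=-|da|^2$.

2) $Y$ is covered by flow boxes $O=U\times Z$ of the following kind. There is a von Neumann algebra $\M\supset L^\infty(Z,\Lambda_Z)$ on a Hilbert space $\K$, with a finite faithful normal trace $\tau_\M$ extending $\Lambda_Z$. There is a unitary $1_O\HH\cong L^2(U)\otimes\K$ under which functions on $U\times Z$ act in the natural way, and
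\[
1_O\NN1_O=\B(L^2(U))\,\bar\otimes\,\M,\qquad\tau={\rm Tr}\otimes\tau_\M .
\]
The space $C_c^\infty(U,\K)$ lies in the domain of $\D$, and on it
\begin{equation}\label{local}
\D=-i\sum_{j=1}^p\gamma^j(u)\frac{\partial}{\partial u_j}+V(u),\qquad
\gamma^j\gamma^k+\gamma^k\gamma^j=2g^{jk}.
\end{equation}
Here $g^{jk}$ is the metric on leafwise covectors. The coefficients $\gamma^j=(\gamma^j)^*$ and $V$ are norm-smooth functions with values in $\M\cap L^\infty(Z,\Lambda_Z)'$.

3) For every $f\in C(Y)$,
\[
\lim_{t\to0}\,(4\pi t)^{p/2}\,\tau(fe^{-t\D^2})=\int_Yf\,d\mu .
\]
\end{theorem}

\Remark The space $Y$ is metrisable if $\A$ is separable in norm. The inclusion $\A\subset C(Y)$ gives a continuous surjection $Y\to X$, which by 1) is an isomorphism of measure algebras. The transverse measure includes the dimension of the coefficients, spinors among them.

The first corollary determines the Hochschild class.

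\begin{corollary}\label{class}
A $p$-dimensional geometry is $(p,\infty)$-summable. For every Dixmier functional $\omega$ and all $a_0,\dots,a_p\in\A$,
\[
\phi_\omega(a_0,\dots,a_p)=\frac{\lambda_p\,(-i)^{p+[p/2]}}{(4\pi)^{p/2}\,(p/2)!}\int_Ya_0\,da_1\wedge\cdots\wedge da_p\;d\Lambda .
\]
Thus, up to this constant, the Ruelle--Sullivan current of $\Lambda$ represents the Hochschild class of the Chern character.
\end{corollary}

The second shows that non-compact leaves are due entirely to real-valued dimension.

\begin{corollary}\label{typeI}
If $\tau$ takes integer values on the projections of finite trace, then $Y$ is a closed manifold.
\end{corollary}

\begin{proof}
Each $\Lambda_Z$ is finite, integer valued and of full support, so each $Z$ is finite.
\end{proof}

Conversely, every oriented measured foliation gives a geometry (Proposition \ref{converse}). Condition 5 cannot be omitted (Proposition \ref{magic}).

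\subsection{What was previously known}\label{32}

Connes formulated the reconstruction problem in \cite{C3}. After work of Rennie and V\'arilly \cite{RV}, he proved in \cite{C4} that $\A=C^\infty(X)$ for a closed oriented manifold $X$. His theorem assumes the strong form of regularity and an antisymmetric orientation cycle. It was extended to almost-commutative triples by \'Ca\'ci\'c \cite{Ca}, who calls a triple with $[\D,a]^2\in\A$ one of Dirac type, and to a Riemannian setting by Lord, Rennie and V\'arilly \cite{LRV}. All of this work assumes that $\NN=\B(\HH)$ and that $\HH_\infty$ is finitely generated and projective.

In the semifinite case the known results go from foliations to triples. Connes attached a von Neumann algebra and a trace to a measured foliation \cite{C1}, and Moore and Schochet developed this for foliated spaces \cite{MS}. Benameur and Fack \cite{BF} placed leafwise Dirac operators in the framework of semifinite spectral triples. Theorem \ref{cprs} extends a formula of Connes \cite[IV.2.$\gamma$]{C2} to that framework. We know of no earlier result in the opposite direction.

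Theorem \ref{main} goes beyond these results in three ways.

1) It holds for every semifinite von Neumann algebra and trace, and it reconstructs a measured foliation. The closed manifolds of the type I theory are the case of Corollary \ref{typeI}.

2) It recovers the trace and the local structure of $\NN$, in addition to the space and the operator.

3) Summability and the Dixmier trace formula for the measure are conclusions. In \cite{C4} they are hypotheses.

We have borrowed several ideas. From \cite{C4} come the plan of exponentiating derivations built from $\D$, and the extraction of symbols by conjugating with $e^{i\lambda b}$. The proof of Lemma \ref{invariant} uses the renormalisation argument of DiPerna and Lions \cite{DL}, which Ambrosio and Trevisan \cite{AT} developed for derivations on measure spaces. Proposition \ref{split} is a local relative of the Stone--von Neumann theorem. Connes controls the number of points in the fibres of a chart by Voiculescu's obstruction. Here the fibres may be uncountable, and we bound their measure directly by the trace of a spectral projection of $\D$.

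We do not treat non-orientable leaves, and we identify only the top-degree part of the Chern character.

\subsection{Clifford Algebra Preliminaries}

From now on $(\A,\HH,\D)$ is a $p$-dimensional geometry. For $a,b\in\A$ put
\[
\gamma(a)=i[\D,a],\qquad g(a,b)=\tfrac12\big(\gamma(a)\gamma(b)+\gamma(b)\gamma(a)\big),\qquad\nabla_a=-\tfrac12[\D^2,a].
\]
By Condition 2, $g(a,b)$ lies in $\A$ and is a derivation in each variable. For real $a$ the operator $\gamma(a)$ is self-adjoint, and $\nabla_a\in\OP^1$ is skew-symmetric. For real $b$ we have
\begin{equation}\label{basic}
[\nabla_a,b]=g(a,b),\qquad e^{-i\lambda b}\D e^{i\lambda b}=\D+\lambda\gamma(b).
\end{equation}
The second identity and Fourier inversion give the chain rule $\gamma(\beta(b))=\beta'(b)\gamma(b)$ for smooth $\beta$.

For $y\in X$, the form $g(a,b)(y)$ is positive semidefinite on the real part of $\A$. Let $T_y^*$ be the quotient by its null space, and let $da(y)$ be the class of $a$. If $a$ is constant near $y$ then $da(y)=0$, as one sees by multiplying by a cut-off function.

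\begin{lemma}\label{rank}
Each $T_y^*$ has dimension $p$, and Condition 3 orients these spaces continuously.
\end{lemma}

\begin{proof}
Extend $y$ to a state of the $C^*$-algebra generated by $\A$ and $\gamma(\A)$, and pass to its GNS representation. Since $\A$ is central, each $a\in\A$ acts as the scalar $a(y)$. The self-adjoint operator $\gamma(a)$, for $a$ real, has square $|da(y)|^2$. So we obtain a nonzero representation of the Clifford algebra of $T_y^*$, again denoted $\gamma$.

Let $e_1,\dots,e_m$ be orthonormal in $T_y^*$. The products $\gamma(e_I)$ with $|I|$ fixed are linearly independent. Indeed, they are invertible, and conjugation by the $\gamma(e_j)$ multiplies them by distinct patterns of signs. Hence the natural map from $\bigwedge^kT_y^*\otimes\C$ to operators is injective for each $k$.

Because ${\bf c}$ is antisymmetric, $\Gamma$ acts as $\gamma(w)$ for some $p$-vector $w$, and $w\neq0$ since $\Gamma^2=1$. For every $v\in T_y^*$,
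\[
2\gamma(v\wedge w)=\gamma(v)\Gamma+(-1)^p\Gamma\gamma(v)=0 .
\]
So $v\wedge w=0$ for all $v$, which forces $\dim T_y^*=p$.

As $\Gamma$ is a self-adjoint unitary, $w=\pm i^{[p/2]}e_1\wedge\cdots\wedge e_p$ for any orthonormal basis. We call the basis positive when the sign is $+$. The coefficient of $w$ in a continuous frame is continuous in $y$, so this orientation is continuous.
\end{proof}

By compactness we can fix finitely many open sets $X_\alpha$ covering $X$, and real $x_\alpha^1,\dots,x_\alpha^p\in\A$ whose differentials form a positive basis at each point of $\overline{X_\alpha}$. We usually drop $\alpha$ from the notation.

Put $g^{jk}=g(x^j,x^k)$. By functional calculus there are real $b_{jk}\in\A$ which agree on $X_\alpha$ with the entries of the inverse matrix. Define
\[
P_j=\tfrac12\sum_k\big(b_{jk}\nabla_{x^k}+\nabla_{x^k}b_{jk}\big).
\]
These operators satisfy the hypotheses of Lemma \ref{nelson}, and they preserve $\E$. The derivation $[P_j,\cdot\,]=\sum_kb_{jk}\,g(x^k,\cdot)$ maps $\A$ to $\A$. On $X_\alpha$ we have
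\begin{equation}\label{frame}
db=\sum_j[P_j,b]\,dx^j,\qquad[P_j,x^k]=\delta_{jk}.
\end{equation}

Let $\chi\in\A$ be real and supported in $X_\alpha$. For real $b$, the self-adjoint operator $\chi\big(\gamma(b)-\sum_j[P_j,b]\gamma(x^j)\big)$ has square zero by (\ref{frame}), so it vanishes. Consequently
\begin{equation}\label{dirac}
\chi\Big(\D+i\sum_j\gamma(x^j)P_j\Big)\in\CC .
\end{equation}

List the operators $P_j$ from all the charts as $Q_1,\dots,Q_n$, and write $\delta_k=[Q_k,\cdot\,]$. Since $\delta_k\A\subset\A$, the Jacobi identity gives $\delta_k\CC\subset\CC$.

The next lemma is the Frobenius condition.

\begin{lemma}\label{frob}
There are real $s_{jk}^l\in\A$ such that $[Q_j,Q_k]-\sum_ls_{jk}^lQ_l\in\CC$. Moreover $\chi[P_j,P_k]\in\CC$ whenever $\chi\in\A$ is supported in the chart $X_\alpha$ to which $P_j$ and $P_k$ belong.
\end{lemma}

\begin{proof}
Fix a real $a\in\A$ and put $S=-\frac12[\D^2,\nabla_a]\in\OP^2$. For real $b,b'$ the Jacobi identity gives $[S,b]=[\nabla_b,\nabla_a]+\nabla_{g(a,b)}$. Therefore
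\[
h(b,b'):=[[S,b],b']=g(b,g(a,b'))-g(a,g(b,b'))+g(b',g(a,b)).
\]
This is a symmetric bilinear form with values in $\A$, and
\[
e^{-i\lambda b}Se^{i\lambda b}=S+i\lambda[S,b]-\tfrac12\lambda^2h(b,b).
\]
Apply the estimate $\|S\xi\|\leq C\|(1+\D^2)\xi\|$ to $e^{i\lambda b}\xi$, use (\ref{basic}), divide by $\lambda^2$ and let $\lambda\to\infty$. We obtain $\|h(b,b)\xi\|\leq2C\|g(b,b)\xi\|$. Hence $|h(b,b)|\leq2C\,g(b,b)$ on $X$, with $C$ independent of $b$.

Suppose $db(y)=0$. Applying the last inequality to $b+tb'$ for small $t$ gives $h(b,b')(y)=0$. The first term of $h(b,b')$ vanishes at $y$, so
\[
g(a,g(b',b))(y)=g(b',g(a,b))(y).
\]
Thus the commutator of the derivations $g(a,\cdot)$ and $g(b',\cdot)$, applied to $b$, vanishes at $y$. By the Leibniz rule the same holds for $\delta=[\delta_j,\delta_k]$. In other words, $\delta(b)(y)$ is a linear function of $db(y)$.

By (\ref{frame}), it follows that $\delta(b)=\sum_l\delta(x^l)[P_l,b]$ on each $X_\alpha$. A partition of unity now writes $\delta=\sum_ls^l_{jk}\delta_l$ on $\A$, which is the first assertion. For the pair $P_j,P_k$ the functions $\delta(x^l)$ vanish on $X_\alpha$, because $[P_j,x^l]$ and $[P_k,x^l]$ are constant there. This gives the second assertion.
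\end{proof}

\subsection{From Derivations to Flow Boxes}

Put $\sigma^k_t(T)=e^{tQ_k}Te^{-tQ_k}$. Although $\delta_k$ preserves $\A$, it is not clear that $\sigma_t^k(\A)$ even commutes with $\A$. The next lemma settles this, and it is the only place where Condition 5 is used.

\begin{lemma}\label{invariant}
$\sigma_t^k(\A'')=\A''$ for all $k$ and $t$.
\end{lemma}

\begin{proof}
Write $Q=Q_k$ and $\delta=\delta_k$. The measure $\la\xi,\cdot\,\eta\ra$ on $X$ has total variation at most $\|\xi\|\|\eta\|$. So $(\cdot|\cdot)$ extends to a bounded sesquilinear map $\HH\times\HH\to L^1(X,\nu)$.

For $\xi,\eta\in\E$ and $a\in\A$, skew-symmetry of $Q$ gives
\[
\int\delta(a)(\xi|\eta)\,d\nu=-\int a\big((Q\xi|\eta)+(\xi|Q\eta)\big)\,d\nu .
\]
Taking $\xi=\eta=\eta_i$ and summing, we get
\begin{equation}\label{div}
\int\delta(a)\,d\nu=-\int\kappa a\,d\nu,\qquad\kappa=2\sum_i{\rm Re}\,(\eta_i|Q\eta_i)\in\A .
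\end{equation}
Put $\tilde\delta f=\delta f+\kappa f$. Applying (\ref{div}) to the product $a(\xi|\eta)$ and comparing with the previous identity, we find
\begin{equation}\label{cont}
(Q\xi|\eta)+(\xi|Q\eta)=\tilde\delta(\xi|\eta).
\end{equation}
Let $\beta(s)=(s^2+\epsilon^2)^{1/2}$, so that $|\beta'|\leq1$ and $|s\beta'(s)-\beta(s)|\leq\epsilon$. For real $f\in\A$, the chain rule and (\ref{div}) give
\begin{equation}\label{kato}
\Big|\int\beta'(f)\,\tilde\delta f\,d\nu\Big|=\Big|\int\kappa\big(f\beta'(f)-\beta(f)\big)\,d\nu\Big|\leq\epsilon\|\kappa\|_{L^1}.
\end{equation}

Now take finitely many $\xi_l,\zeta_l\in\HH_\infty$, and put
\[
\rho(t)={\rm Re}\sum_l(e^{tQ}\xi_l\,|\,e^{tQ}\zeta_l).
\]
This is a $C^1$ curve in $L^1(X,\nu)$. Fix $t$, and approximate $e^{tQ}\xi_l$ and $e^{tQ}\zeta_l$ in $\HH_\infty$ by vectors in $\E$. By (\ref{cont}) we obtain real $f_m\in\A$ with $f_m\to\rho(t)$ and $\tilde\delta f_m\to\rho'(t)$ in $L^1$. Passing to the limit in (\ref{kato}) along a subsequence converging almost everywhere, we get
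\[
\Big|\frac{d}{dt}\int\beta(\rho(t))\,d\nu\Big|\leq\epsilon\|\kappa\|_{L^1}.
\]
Integrate in $t$ and let $\epsilon\to0$. The result is $\|\rho(t)\|_{L^1}=\|\rho(0)\|_{L^1}$. By continuity this holds for all $\xi_l,\zeta_l\in\HH$.

Suppose the functional $\sum_l\la\xi_l,\cdot\,\zeta_l\ra$ vanishes on $\A''$. Then $\rho(0)=0$, so $\rho(t)=0$, and the same is true with $i\zeta_l$ in place of $\zeta_l$. Hence the functional vanishes on $e^{-tQ}\A e^{tQ}$. Since $\A''$ is weakly closed, the Hahn--Banach theorem gives $e^{-tQ}\A e^{tQ}\subset\A''$ for every $t$. The lemma follows.
\end{proof}

Let $\BB$ be the smallest $C^*$-subalgebra of $\A''$ which contains $\A$ and is invariant under all the $\sigma_t^k$. We define $Y$ to be its spectrum. Let $\BB^1$ be the algebra of those $f\in\BB$ which preserve $\HH_\infty$ and for which every $\delta_jf=[Q_j,f]$ extends to an element of $\BB$. It contains $\A$.

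\begin{lemma}\label{C1}
For each $k$ there is a norm-continuous function $m:\R\to M_n(\BB)$ such that, for all $f\in\BB^1$, we have $\sigma_t^kf\in\BB^1$ and
\begin{equation}\label{transport}
\delta_j(\sigma^k_tf)=\sigma_t^k\Big(\sum_lm_{jl}(t)\,\delta_lf\Big).
\end{equation}
The algebra $\BB^1$ is dense in $\BB$, and the groups $\sigma^k$ are pointwise norm-continuous on $\BB$.
\end{lemma}

\begin{proof}
For $f\in\BB^1$ we have $\sigma^k_tf-f=\int_0^t\sigma^k_s(\delta_kf)\,ds$ in the strong topology. So the orbit of $f$ is norm-continuous. In particular the matrix $s(t)$ with entries $\sigma^k_{-t}(s^l_{jk})$ is norm-continuous in $M_n(\BB)$. Let $m$ solve $m'=s(t)m$ with $m(0)=1$.

Consider the operators $G_j(t)=[e^{-tQ_k}Q_je^{tQ_k},f]$ on $\HH_\infty$. By Lemma \ref{nelson} they can be differentiated on each vector of $\HH_\infty$, and
\[
G_j'(t)=\big[e^{-tQ_k}[Q_j,Q_k]e^{tQ_k},f\big].
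\]
Substitute the expression for $[Q_j,Q_k]$ from Lemma \ref{frob}. By Lemma \ref{invariant}, both $\sigma^k_{-t}(\CC)$ and $\sigma^k_{-t}(\A)$ commute with $f$. Hence $G'=s(t)G$, and so $G(t)=m(t)G(0)$. Applying $\sigma_t^k$ gives (\ref{transport}).

Thus $\BB^1$ is invariant under all the groups and contains $\A$, so it is dense in $\BB$. The last assertion follows.
\end{proof}

We now have continuous flows $F^k_t$ on $Y$, defined by $\sigma_t^kf=f\circ F_t^k$. For $f\in\BB^1$ the derivative of $f$ along $F^k$ is $\delta_kf$. We regard elements of $\A$ as functions on $Y$, and write $Y_\alpha$ for the preimage of $X_\alpha$. If $\A$ is separable then so is $\BB$, and $Y$ is metrisable.

\begin{proposition}\label{boxes}
$Y$ is a foliated space of dimension $p$, and $\A\subset C^\infty(Y)$. Each point has a flow box $O=U\times Z$, with closure in some $Y_\alpha$, where $U=(-r,r)^p$ and $r\leq\pi$. In this box the coordinate $u$ is $x_\alpha$ up to an additive constant, and the flow of $P_j$ is translation in $u_j$.
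\end{proposition}

\begin{proof}
Call a continuous curve $\psi$ in $Y$ horizontal if there are continuous functions $v_1,\dots,v_n$ such that
\[
\frac{d}{dw}f(\psi(w))=\sum_jv_j(w)\,(\delta_jf)(\psi(w))\qquad\mbox{for all }f\in\BB^1 .
\]
Constant curves are horizontal. We need two facts.

(a) If $\psi$ is horizontal and $s$ is a real $C^1$ function, then $w\mapsto F^k_{s(w)}\psi(w)$ is horizontal. To see this, note that $(s,w)\mapsto(\sigma_s^kf)(\psi(w))$ has continuous partial derivatives. By (\ref{transport}) they are linear combinations of the values $(\delta_lf)(F^k_s\psi(w))$, with continuous coefficients independent of $f$.

(b) A horizontal curve in $Y_\alpha$ along which $x=x_\alpha$ is constant is a constant curve. Indeed, for $\chi\in\A$ supported in $X_\alpha$, the operator $\chi\big(Q_j-\sum_l\delta_j(x^l)P_l\big)$ commutes with $\A$ by (\ref{frame}). So it lies in $\CC$ and commutes with $\A''$. It follows that $\delta_jf=\sum_l\delta_j(x^l)[P_l,f]$ on $Y_\alpha$ for every $f\in\BB^1$. Along the curve we therefore have
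\[
\frac{d}{dw}f(\psi(w))=\sum_l[P_l,f](\psi(w))\,\frac{d}{dw}x^l(\psi(w))=0 ,
\]
and $\BB^1$ separates points.

Now fix $y_0\in Y_\alpha$, and subtract constants so that $x(y_0)=0$. For $u\in\R^p$ let $\Phi_u$ be the composition, in a fixed order, of the flows of $P_1,\dots,P_p$ for times $u_1,\dots,u_p$. By (\ref{frame}), the flow of $P_j$ translates $x^j$ and fixes the other $x^l$ for as long as it stays in $Y_\alpha$.

Choose an open neighbourhood $W$ of $y_0$ and $r\leq\pi$ such that $\Phi_u(W)$ lies in a fixed compact subset of $Y_\alpha$ for all $u\in U=(-r,r)^p$. Put $Z=\{y\in W:x(y)=0\}$. The map $(u,z)\mapsto\Phi_uz$ satisfies $x(\Phi_uz)=u$, and so it has the continuous inverse
\[
y\mapsto\big(x(y),\,\Phi_{x(y)}^{-1}y\big)
\]
on its image $O$. This image is open. For if $y$ is close to a point of $O$, then the backward path from $y$ to $\Phi_{x(y)}^{-1}y$ stays in $Y_\alpha$ and ends in $W$, at a point where $x=0$.

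By (a), the $Z$-component of a horizontal curve in $O$ is horizontal. By (b) it is constant. So horizontal curves in $O$ stay in a single plaque. Flow lines are horizontal, and hence the flow of $P_j$ is translation in $u_j$. Thus $[P_j,a]=\partial a/\partial u_j$ on $O$ for $a\in\A$. Since $[P_j,\A]\subset\A$, all the $u$-derivatives of $a$ exist and are continuous.

Finally, straight segments in a plaque are horizontal by (a). So on the overlap with a second box, the new transverse coordinate is locally independent of $u$. The new leafwise coordinates are elements of $\A$. The boxes therefore form a foliated atlas.
\end{proof}

By (\ref{frame}), the spaces $T^*_y$ are the leafwise cotangent spaces, and $da$ is the leafwise differential. The form $g$ is a leafwise Riemannian metric with $[\D,a]^2=-|da|^2$ for real $a$. Lemma \ref{rank} orients the leaves.

\subsection{Identification of the Operator and the Trace}

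Fix a box $O=U\times Z$ as in Proposition \ref{boxes}. Bounded Borel functions on $Y$ act on $\HH$ through the spectral measure of $\BB$, and they belong to $\A''$. Functions on $O$ are extended by zero.

\begin{proposition}\label{split}
There are a Hilbert space $\K$, a von Neumann algebra $\M$ on $\K$, and a unitary $J:1_O\HH\to L^2(U,\K)$ which carries $1_O\NN1_O$ onto $\B(L^2(U))\,\bar\otimes\,\M$. There is a representation $h\mapsto h_0$ in $\M$ of the bounded Borel functions on $Z$ such that $J(\varphi\otimes h)J^{-1}=\varphi\otimes h_0$ for all bounded Borel $\varphi$ on $U$.
\end{proposition}

\begin{proof}
Let $h$ be a bounded Borel function on $Z$. For $\xi,\eta\in\HH_\infty$ define a measure on $U$ by
\[
{\sf m}^h_{\xi,\eta}(E)=\la\xi,(1_E\otimes h)\eta\ra .
\]
If $E$ and $E+te_j$ lie in $U$, then Proposition \ref{boxes} gives
\begin{equation}\label{cov}
{\sf m}^h_{\xi,\eta}(E+te_j)={\sf m}^h_{e^{tP_j}\xi,\,e^{tP_j}\eta}(E).
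\end{equation}
Hence $\partial_j{\sf m}^h_{\xi,\eta}={\sf m}^h_{P_j\xi,\eta}+{\sf m}^h_{\xi,P_j\eta}$ in the sense of distributions. By iteration, all derivatives of ${\sf m}^h_{\xi,\eta}$ are finite measures, with total variation controlled by Sobolev norms of $\xi$ and $\eta$.

By the Sobolev embedding theorem, ${\sf m}^h_{\xi,\eta}$ has a smooth density $u\mapsto\la\xi,\eta\ra^h_u$. For each $u$ this is a continuous sesquilinear form on $\HH_\infty$. We omit $h$ when $h=1$. If $0\leq h\leq1$, then $0\leq\la\xi,\xi\ra_u^h\leq\la\xi,\xi\ra_u$.

Put $\Pi(u)=e^{u_pP_p}\cdots e^{u_1P_1}$. By (\ref{cov}),
\begin{equation}\label{cov2}
\la\xi,\eta\ra^h_u=\la\Pi(u)\xi,\Pi(u)\eta\ra_0^h .
\end{equation}
Let $\K$ be the Hausdorff completion of $\HH_\infty$ for the form $\la\cdot,\cdot\ra_0$, and let $[\xi]$ denote the class of $\xi$. Define
\[
(J\xi)(u)=[\Pi(u)\xi],\qquad\xi\in\HH_\infty .
\]
This is a smooth function of $u$. By (\ref{cov2}) its $L^2$ norm is $\|1_O\xi\|$. So $J$ induces an isometry from $1_O\HH$ into $L^2(U,\K)$.

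For smooth $\varphi$, the vector $(\varphi(x)-\varphi(u))\xi$ is null for the form $\la\cdot,\cdot\ra_u$. Hence $J(\varphi(x)\xi)=\varphi J\xi$. At each point $u$, the values $(J\xi)(u)$ exhaust the dense subspace $[\HH_\infty]$ of $\K$. A partition of unity on $U$ then shows that the closed range of $J$ contains $C_c(U,\K)$. So $J$ is unitary.

The form $\la\cdot,\cdot\ra_0^h$ defines a bounded operator $h_0$ on $\K$, and (\ref{cov2}) says that $J(\varphi\otimes h)J^{-1}=\varphi\otimes h_0$. In particular $h\mapsto h_0$ is a representation.

Finally, let $T\in\NN'$. It preserves $\HH_\infty$ and commutes with $\A''$ and with $\Pi(u)$. So $[\xi]\mapsto[T\xi]$ defines a bounded operator $\varrho(T)$ on $\K$, and $J$ carries $T1_O$ to $1\otimes\varrho(T)$. The algebra $1_O\NN1_O$ is the commutant of $\NN'1_O$. It is therefore carried onto $\B(L^2(U))\,\bar\otimes\,\M$, where $\M=\varrho(\NN')'$. Each $h_0$ lies in $\M$ because $1_U\otimes h\in\NN$.
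\end{proof}

\begin{proposition}\label{operator}
Under $J$, the space $C_c^\infty(U,\K)$ lies in the domain of $\D$, and $\D$ acts on it by (\ref{local}). The coefficients take values in the commutant in $\M$ of the operators $h_0$. They are norm-smooth, and all their derivatives are bounded.
\end{proposition}

\begin{proof}
Let $T\in\CC$. It commutes with $\A''$, so $\la T\xi,T\xi\ra_u\leq\|T\|^2\la\xi,\xi\ra_u$. Hence there are operators $T(u)$ on $\K$, of norm at most $\|T\|$, with
\[
(JT\xi)(u)=T(u)(J\xi)(u).
\]
Since $J\xi$ and $JT\xi$ are continuous, $T(u)$ is strongly continuous in $u$. It commutes with $\varrho(\NN')$ and with the $h_0$, because $T$ commutes with $\NN'$ and $\A''$.

Choose a real $\chi\in\A$ supported in $X_\alpha$ and equal to $1$ on $O$. Then $J(\chi\xi)=J\xi$. By Lemma \ref{frob}, $R_{jk}=\chi[P_j,P_k]$ lies in $\CC$.

To compute $\partial_j\Pi(u)$, we move $P_j$ to the right past the factors $e^{u_kP_k}$ with $k<j$, using Duhamel's formula. On $\HH_\infty$ this gives
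\[
\partial_j\Pi(u)=\Pi(u)P_j+\sum_{k<j}\int_0^{u_k}\Pi(v_{k,s})\,[P_j,P_k]\,\Pi(v_{k,s})^{-1}\Pi(u)\,ds,
\]
where $v_{k,s}=(0,\dots,0,s,u_{k+1},\dots,u_p)$. Apply this to $\xi\in\HH_\infty$ and take classes in $\K$. We obtain
\begin{equation}\label{gauge}
JP_j\xi=(\partial_j+\theta_j)J\xi,\qquad\theta_j(u)=-\sum_{k<j}\int_0^{u_k}R_{jk}(v_{k,s})\,ds .
\end{equation}

For $T\in\CC$ we know that $[P_j,T]\in\CC$. So (\ref{gauge}) gives, in the strong topology,
\[
\partial_jT(u)=[P_j,T](u)-[\theta_j(u),T(u)].
\]
The right side is bounded, so every element of $\CC$ is Lipschitz in norm as a function of $u$. Suppose that all elements of $\CC$ are of class $C^m$ with bounded derivatives. Then so are the $\theta_j$, and the last formula shows that all elements of $\CC$ are of class $C^{m+1}$ with bounded derivatives. By induction they are smooth, and so are the $\theta_j$.

Put $\gamma^j(u)=\gamma(x^j)(u)$. These operators are self-adjoint and satisfy the Clifford relations in (\ref{local}). By (\ref{dirac}) and (\ref{gauge}),
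\[
J\D\xi=\Big(-i\sum_j\gamma^j\partial_j+V_1\Big)J\xi,\qquad\xi\in\HH_\infty,
\]
where $V_1$ has the properties stated for the coefficients.

Let $\zeta\in C_c^\infty(U,\K)$. Integration by parts gives
\[
\la J^{-1}\zeta,\D\xi\ra=\Big\la J^{-1}\Big(-i\sum_j\gamma^j\partial_j+V\Big)\zeta,\ \xi\Big\ra,\qquad V=V_1^*-i\sum_j\partial_j\gamma^j .
\]
The operator $\D$ is self-adjoint and $\HH_\infty$ is a core for it. So $J^{-1}\zeta$ is in its domain, and (\ref{local}) holds.
\end{proof}

We now suppress $J$ and write $h$ for $h_0$. The restriction of $\tau$ to $\B(L^2(U))\,\bar\otimes\,\M$ is ${\rm Tr}\otimes\tau_\M$. Here $\tau_\M(T)=\tau(q\otimes T)$ for any rank one projection $q$, and $\tau_\M$ is a faithful normal trace on $\M$.

\begin{lemma}\label{finite}
The trace $\tau_\M$ is finite.
\end{lemma}

\begin{proof}
Let $q$ be the projection onto a unit vector in $C_c^\infty(U)$. By (\ref{local}) there is a constant $C$ with $\|\D\xi\|\leq C\|\xi\|$ on the range of $q\otimes1$. This range therefore has zero intersection with the range of $1_{(C,\infty)}(|\D|)$. Hence
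\[
\tau_\M(1)=\tau(q\otimes1)\leq\tau(1_{[0,C]}(|\D|))<\infty .\qedhere
\]
\end{proof}

We define $\Lambda_Z$ by $\int h\,d\Lambda_Z=\tau_\M(h)$. It remains to prove that these measures are invariant.

\subsection{Identification of the Transverse Measure and the Hochschild Class}

\begin{lemma}\label{heat}
Let $f=\varphi\otimes h$, where $\varphi\in C_c^\infty(U)$ is real and $h$ is a real bounded Borel function on $Z$. Then
\[
\lim_{t\to0}\,(4\pi t)^{p/2}\,\tau(fe^{-t\D^2}f)=\int_{U\times Z}f^2\,\det(g^{jk})^{-1/2}\,du\,d\Lambda_Z .
\]
\end{lemma}

\begin{proof}
For $\alpha\in C_c^\infty(U,\M)$ and $n\in\Z^p$, let $\alpha_n:\K\to\HH$ be the operator $k\mapsto e^{in\cdot u}\alpha(u)k$. Since $U\subset(-\pi,\pi)^p$, Parseval's identity gives
\begin{equation}\label{parseval}
\tau(fe^{-t\D^2}f)=(2\pi)^{-p}\sum_{n\in\Z^p}\tau_\M\big(f_n^*e^{-t\D^2}f_n\big).
\end{equation}
By (\ref{local}),
\[
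\D^2\alpha_n=(G_n\alpha+R_n\alpha)_n,\qquad G_n=\sum_{j,k}g^{jk}n_jn_k\geq c|n|^2 ,
\]
with $c>0$. Here $R_n$ is a differential operator of order two whose coefficients are $O(1+|n|)$, as are all their derivatives. Below, $0<t\leq1$, and the constants do not depend on $n$ or $t$.

We first treat bounded values of $\sqrt t\,|n|$. Put $\alpha(s)=e^{-sG_n}f$. The operators $G_n(u)$ are functions on $Z$, so they commute with one another. The $u$-derivatives of $\alpha(s)$ up to order two are therefore $O(e^{-cs|n|^2/2})$. It follows that
\[
\|(\partial_s+\D^2)\alpha(s)_n\|\leq C(1+|n|)e^{-cs|n|^2/2},
\]
and Duhamel's formula yields
\begin{equation}\label{low}
\|e^{-t\D^2}f_n-(e^{-tG_n}f)_n\|\leq C(1+|n|)^{-1}.
\end{equation}

For the remaining frequencies we use the identity
\[
\alpha_n=\D^2(G_n^{-1}\alpha)_n-(R_nG_n^{-1}\alpha)_n,\qquad n\neq0 .
\]
If $\alpha$ ranges over a bounded subset of $C_c^\infty(U,\M)$, then so do $|n|^2G_n^{-1}\alpha$ and $|n|R_nG_n^{-1}\alpha$. Apply the identity $m=p+1$ times, starting from $f_n$, and use $\|\D^{2j}e^{-t\D^2}\|\leq C_jt^{-j}$. For $\sqrt t\,|n|\geq1$ we get
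\begin{equation}\label{high}
\|e^{-t\D^2}f_n\|\leq C\sum_{j=0}^m(t|n|^2)^{-j}|n|^{-(m-j)}\leq C'(\sqrt t\,|n|)^{-p-1}.
\end{equation}

By Lemma \ref{finite}, $\tau_\M$ is norm-continuous. Fix $\ell\geq1$, and split the sum (\ref{parseval}) at $\sqrt t\,|n|=\ell$. The estimates (\ref{low}) and (\ref{high}) give
\[
t^{p/2}\tau(fe^{-t\D^2}f)=\frac{t^{p/2}}{(2\pi)^p}\sum_{\sqrt t|n|\leq\ell}\ \int_{U\times Z}f^2e^{-tG_n}\,du\,d\Lambda_Z+o(1)+O(\ell^{-1})
\]
as $t\to0$, where the last term is uniform in $t$. The first term on the right is a Riemann sum. Let $t\to0$ and then $\ell\to\infty$, and use
\[
\int_{\R^p}\exp\Big(-\sum_{j,k}g^{jk}v_jv_k\Big)\,dv=\pi^{p/2}\det(g^{jk})^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $Y$ is compact, there are finitely many functions $f$ as in Lemma \ref{heat}, from various boxes, whose squares add up to at least $1$. So $\tau(e^{-t\D^2})=O(t^{-p/2})$. The positive functionals $f\mapsto(4\pi t)^{p/2}\tau(fe^{-t\D^2})$ on the bounded Borel functions are therefore uniformly bounded for $t\leq1$.

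Every element of $C_c(O)$ is a uniform limit of linear combinations of the squares in Lemma \ref{heat}. By a partition of unity, the functionals converge on $C(Y)$ to a measure $\mu$. In each box $\mu$ equals $d\vol\,d\Lambda_Z$. As $\mu$ is defined without reference to boxes, the family $\Lambda_Z$ is an invariant transverse measure. This proves 3).

In each box, the spectral measure of $\BB$ is the product of the spectral measures on $L^2(U)$ and on $\K$. Since $\tau_\M$ is faithful and normal, it has the same null sets as $\mu$. Hence $\A''=\BB''=L^\infty(Y,\mu)$. The measure $\Lambda$ has full support because $\BB=C(Y)$ acts faithfully. Together with Proposition \ref{boxes}, this proves 1).

Part 2) follows from Propositions \ref{split} and \ref{operator} and Lemma \ref{finite}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{class}]
We have $\tau(1_{[0,\lambda]}(|\D|))\leq e\,\tau(e^{-\D^2/\lambda^2})=O(\lambda^p)$, which gives summability. Put $\Psi(T)=\tau_\omega(T(1+\D^2)^{-p/2})$.

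For $f\in\A$, multiply the first entry of ${\bf c}$ by $f$. The resulting chain $f{\bf c}$ is antisymmetric, so it is a Hochschild cycle of the commutative algebra $\A$, and $\Gamma\pi(f{\bf c})=f$. By Theorem \ref{cprs}, $\Psi(f)$ does not depend on $\omega$. By Theorem \ref{cps} and part 3) of Theorem \ref{main},
\begin{equation}\label{integral}
\Psi(f)=\frac{1}{(4\pi)^{p/2}(p/2)!}\int_Yf\,d\mu .
\end{equation}

For $T$ in the algebra generated by $\A$ and $\gamma(\A)$, the commutator $[(1+\D^2)^{-p/2},T]$ lies in $\OP^{-p-1}\cap\NN$ and is trace class. So $\Psi$ is a trace on this algebra.

By a partition of unity we may assume that $a_0$ is supported in some $X_\alpha$. The Gram--Schmidt process gives $\A$-linear combinations $\epsilon_1,\dots,\epsilon_p$ of the $\gamma(x^j)$ which are anticommuting symmetries over $X_\alpha$. Over $X_\alpha$ we have $\Gamma=i^{[p/2]}\epsilon_1\cdots\epsilon_p$. Therefore
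\[
\Gamma a_0\gamma(a_1)\cdots\gamma(a_p)=\sum_{|I|\ {\rm even}}f_I\epsilon_I,\qquad
f_\emptyset=(-i)^{[p/2]}\,a_0\,\frac{da_1\wedge\cdots\wedge da_p}{\vol},
\]
where the $f_I\in\A$ are supported in $X_\alpha$. If $k\in I$, then conjugation by $\epsilon_k$ changes the sign of $f_I\epsilon_I$, so $\Psi(f_I\epsilon_I)=0$. Only $f_\emptyset$ contributes. The formula now follows from (\ref{integral}) and $[\D,a]=-i\gamma(a)$. The last assertion of the corollary is then Theorem \ref{cprs}.
\end{proof}

\section{Appendix}

We first check that the conditions of Definition \ref{geom} hold for measured foliations. We use the standard facts about Dirac operators on manifolds of bounded geometry, as in \cite{Ro}: the uniform Sobolev and elliptic estimates, and the uniform small-time asymptotics of the heat kernel.

\begin{proposition}\label{converse}
Let $Y$ be a compact metrisable foliated space with oriented Riemannian leaves of dimension $p\geq1$. Let $\Lambda_0$ be a nonzero invariant transverse measure, and let $\mu_0$ be the corresponding measure on $Y$. Then there is a $p$-dimensional geometry with $\A''=L^\infty(Y,\mu_0)$ and $[\D,a]^2=-|da|^2$ for real $a$. The measure that Theorem \ref{main} assigns to it is a constant multiple of $\mu_0$.
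\end{proposition}

\begin{proof}
The leaves are complete and have uniformly bounded geometry. Let $\Gamma_0$ be Clifford multiplication by $i^{[p/2]}$ times the volume element on the complex leafwise exterior algebra. For $p$ even, let $S$ be this bundle, graded by $\Gamma_0$. For $p$ odd, let $S$ be the $+1$ eigenbundle of $\Gamma_0$. Let $\D$ be the leafwise Dirac operator of $S$, acting on
\[
\HH=\int_Y^\oplus L^2(L_y,S)\,d\mu_0(y),
\]
where $L_y$ is the leaf through $y$.

Let $\NN$ be the algebra of bounded measurable families of operators indexed by the leaves. It has a trace which on smooth kernels is $\tau(k)=\int{\rm tr}\,k(y,y)\,d\mu_0(y)$ \cite{C1,MS}. Let $\A$ consist of the bounded Borel functions which are smooth along the leaves with bounded derivatives, modulo null functions.

The heat kernel asymptotics give
\[
(4\pi t)^{p/2}\tau(ae^{-t\D^2})\to{\rm rank}(S)\int a\,d\mu_0,\qquad a\in\A .
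\]
This shows that we have a semifinite spectral triple, and it identifies the measure.

Condition 2 is the Clifford relation. Since $\D^2$ has scalar symbol, the $k$-fold commutator of $\D^2$ with $a$ or with $[\D,a]$ is a differential operator of order at most $k$ with bounded coefficients. By the elliptic estimates this gives Condition 1 \cite[Appendix B]{CM}. Elements of $\CC$ are differential operators of order zero with bounded coefficients, which gives Condition 4. For Condition 3, use a partition of unity to write the volume form as a finite sum of forms $a_0\,da_1\wedge\cdots\wedge da_p$, and antisymmetrise.

For Condition 5, let $\E$ consist of the Borel kernels $\xi(y',y)\in S_{y'}$, $y'\in L_y$, which are smooth in $y'$, are bounded together with all their $y'$-derivatives, and vanish when the leafwise distance from $y$ to $y'$ is large enough. Put
\[
(\xi|\eta)(y')=\int_{L_{y'}}\la\xi(y',y),\eta(y',y)\ra\,d\vol(y).
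\]
This function lies in $\A$, since balls of a given radius in the leaves have uniformly bounded volume. Invariance of $\Lambda_0$ allows us to exchange $y$ and $y'$ in the double integral, which gives $\la\xi,a\eta\ra=\int a\,(\xi|\eta)\,d\mu_0$.

Kernels supported near the diagonal in finitely many flow boxes give $\eta_i$ for which $\sum_i(\eta_i|\eta_i)$ is bounded away from zero. Multiplying by the inverse square root of this sum normalises them.

It remains to see that $\E$ is dense in $\HH_\infty$. Given $\xi\in\HH_\infty$, discard those $y$ for which $\|\xi(\cdot,y)\|$ is large, and apply $e^{-\epsilon\D^2}$. The result has bounded derivatives. Now cut off at large distance from $y$, using sums of the plaque functions of a fixed finite partition of unity. These cut-offs have uniformly bounded derivatives, so each step approximates in every $\HH^s$.
\end{proof}

The final result shows how badly reconstruction fails without Condition 5.

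\begin{proposition}\label{magic}
There is a $(3,\infty)$-summable spectral triple which satisfies Conditions 1--4 with $p=3$ and has the following property. There is no unital $*$-homomorphism $\psi$ from $\A$ to the smooth functions on a nonempty complete Riemannian $3$-manifold such that $\psi(g(a,b))=\la d\psi(a),d\psi(b)\ra$ for all real $a,b$. In particular the triple does not come from any compact foliated space.
\end{proposition}

\begin{proof}
Mermin and Peres \cite{Me,Pe} found self-adjoint unitaries $Z_{jk}\in M_4(\C)$, $1\leq j,k\leq3$, with these properties. Those in a common row or column commute. The product along each row is $1$. The products along the three columns are $1$, $1$ and $-1$. No array of signs has these products, since the product of all nine entries would be both $1$ and $-1$.

Embed the complete bipartite graph $K_{3,3}$ in a small ball of the flat torus ${\bf T}^3$, with one vertex for each row and one for each column. Let $R_{jk}$ be a thin connected open neighbourhood, inside the ball, of the closed edge joining row $j$ to column $k$. We arrange that $R_{jk}$ and $R_{lm}$ are disjoint when $j\neq l$ and $k\neq m$.

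Let $\A$ be the smallest algebra of smooth $M_4(\C)$-valued functions which is stable under smooth functional calculus and contains $C^\infty({\bf T}^3)$ and all the spaces $C_c^\infty(R_{jk})Z_{jk}$. Any two of these generators commute, so $\A$ is commutative. By the chain rule it is closed under differentiation.

Let $\D$ be the Dirac operator of ${\bf T}^3$ tensored with the identity of $\C^4$, and take $\NN=\B(\HH)$. The triple is $(3,\infty)$-summable. Condition 2 holds with $g(a,b)=\sum_l\partial_la\,\partial_lb$. Conditions 1 and 4 hold because $\D^2$ is a scalar Laplacian and all coefficients are smooth. The orientation cycle of the torus gives Condition 3.

Suppose $\psi$ exists, with values in the functions on a manifold $L$, which we may take to be connected. On $C^\infty({\bf T}^3)$ it is composition with a smooth map $L\to{\bf T}^3$. This map is a local isometry, and it is a covering because $L$ is complete. Identify our ball with one of its lifts.

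For $f,f'\in C_c^\infty(R_{jk})$ we have $f'\psi(fZ_{jk})=f\psi(f'Z_{jk})$ and $\psi(fZ_{jk})^2=f^2$. So $\psi(fZ_{jk})=s_{jk}f$ on the ball, where $s_{jk}$ is a continuous function on $R_{jk}$ with values $\pm1$. It is constant because $R_{jk}$ is connected. Taking $f$ supported near a vertex, we see that the signs $s_{jk}$ have the same row and column products as the $Z_{jk}$. This is impossible.

The last assertion follows because the leaves of a compact foliated space are complete.
\end{proof}

\end{document}
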